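\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Dl}{\Delta_{\mathrm{lin}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\allowdisplaybreaks

\begin{document}
\title{On the Capacity of Linear Computation Broadcast\\ with More Than Three Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In linear computation broadcast, each of $K$ users knows some linear functions of data over $\F_q$ and wants others. The capacity was found by Sun and Jafar for $K=2$ and by Yao and Jafar for $K=3$, and linear schemes attain it in both cases. Call the span of a user's demand and side-information its signal space. The capacity is determined here for every $K$, unless there are three incomparable signal spaces and a fourth that lies in none of them. Linear schemes are optimal throughout this class, and for $q>2$ they fail for every other inclusion pattern. For four users, the best rate of linear schemes is determined for all instances by a finite linear program. It can be smaller than the capacity: for $q>2$ there is an instance with four data symbols whose optimal broadcast cost is $5/2$ for linear schemes and exactly $4-\sigma<2.28$ in general, where $\sigma$ is a Katz--Tao sum-difference exponent. For five users, over any fixed finite field, it is undecidable whether the optimal cost equals that of the first two users alone. Thus no effective exact formula extends the two-user theorem to all $K$.
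\end{abstract}

\section{Introduction}
Receivers in a distributed computation usually hold results of earlier computations on the same data, and a transmitter can use this to serve several of them at once. Sun and Jafar \cite{SJ} modeled this situation as computation broadcast. Their main result is the capacity for two users whose demands and side-information are linear functions of the data. They asked for the capacity of this linear computation broadcast (LCB) problem with more users.

Yao and Jafar \cite{YJ3} answered the question for three users. Their capacity is the value of a linear program and is attained by vector linear schemes. For more users, there are results for generic symmetric instances \cite{YJgen}, a general achievable scheme \cite{MT}, and graph-theoretic bounds \cite{MKD}. To our knowledge, neither the capacity nor the best linear rate was known for four users. LCB contains index coding, so non-linear schemes do help once the number of users is large enough \cite{LS,BKL}. Undecidability is known for network coding and for entropic and almost entropic polymatroids \cite{Li,KY,Yashfe}, through reductions in which the number of terminals or variables grows with the input. In the multiple access counterpart of LCB, Sun \cite{Sun} recently studied four lines in a plane and showed that the capacity depends on their cross-ratio and on the prime subfield. Our four-user example is built on the same configuration.

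This paper has four results. Theorem \ref{thm:cap} gives the capacity for any number of users under a condition on the inclusions among their signal spaces. The condition always holds for $K\le3$, so the theorem contains the capacity results of \cite{SJ,YJ3}. Theorem \ref{thm:lin} gives the best linear rate of every four-user instance. Theorem \ref{thm:gap} shows that for $q>2$ non-linear schemes already help with four users, and that the condition of Theorem \ref{thm:cap} cannot be relaxed. Theorem \ref{thm:und} shows that the five-user problem is undecidable. We do not evaluate the unrestricted capacity of all four-user instances. By Theorem \ref{thm:gap}, doing so would determine a constant from the arithmetic Kakeya problem that has been open since \cite{KT}.

{\it Notation: $\F=\F_q$ has characteristic $p$. Entropies and logarithms are in base $q$ unless stated otherwise. The symbol $\subset$ allows equality, and two subspaces are incomparable if neither contains the other.}

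\section{Problem Statement and Preliminaries}
\subsection{Formulation}
The data is a uniformly random matrix ${\bf X}=[{\bf x}(1),\ldots,{\bf x}(L)]\in\F^{d\times L}$, where $d\geq1$ and $L$ is the block length. User $k$, $1\le k\le K$, has $W_k'={\bf X}^T{\bf V}_k'$ and wants $W_k={\bf X}^T{\bf V}_k$. A scheme is a random variable $S$, jointly distributed with ${\bf X}$, such that $H(W_k\mid W_k',S)=0$ for all $k$. The optimal cost is
\[
\Delta^*=\inf H(S)/L,
\]
the infimum being over all $L$ and all schemes. The capacity in the sense of \cite{SJ} is $\rank[{\bf V}_1,\ldots,{\bf V}_K]/\Delta^*$, so we state all results in terms of cost. A scheme is \emph{linear} if $S$ is an $\F_q$-linear function of ${\bf X}$, and \emph{additive} if it is an $\F_p$-linear function. The infimum over linear schemes of all block lengths is denoted by $\Dl$.

Let $U_k'\subset U_k\subset\F^d$ be the column spans of ${\bf V}_k'$ and $[{\bf V}_k',{\bf V}_k]$. As in \cite{YJ3}, $U_k$ is the \emph{signal space} of User $k$. Several users may have the same signal space. For a subspace $T\subset\F^d$ we write ${\bf X}_T=({\bf X}^Tv)_{v\in T}$, so that $H({\bf X}_T)=L\dim T$.

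\subsection{Three Basic Lemmas}
A non-empty set $\cC\subset\F^{d\times L}$ is \emph{admissible} if, for every $k$, any two of its members that agree on $W_k'$ also agree on $W_k$.

\begin{lemma}\label{lem:adm}
$\Delta^*=d-\sup\frac1L\log|\cC|$, where the supremum is over all $L$ and all admissible $\cC$. The optimal linear (additive) cost is obtained by restricting $\cC$ to subspaces (subgroups).
\end{lemma}

\begin{lemma}\label{lem:prof}
For any scheme, the function $i(T)=I(S;{\bf X}_T)/L$ is non-decreasing, with $i(0)=0$ and $i(\F^d)\le H(S)/L$. It satisfies
\begin{align}
i(T)+i(T')&\le i(T+T')+i(T\cap T'),\label{eq:super}\\
i(U_k)-i(T)&=\dim U_k-\dim T\qquad\text{whenever }U_k'\subset T\subset U_k.\label{eq:dec}
\end{align}
\end{lemma}
Inequality \eqref{eq:super} is the functional submodularity used in \cite{YJ3}.

Our linear schemes are assembled from \emph{blocks}. A block $B$ consists of a finite-dimensional space $P_B$ and a linear space $\cH_B$ of linear maps $P_B\to\F^d$. Put
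\[
\beta_B(T)=\dim\{v\in P_B:\ \varphi(v)\in T\text{ for all }\varphi\in\cH_B\}.
\]
\begin{lemma}\label{lem:rand}
Suppose that finitely many blocks have weights $n_B\ge0$ with
\begin{equation}\label{eq:block}
\sum_Bn_B\big(\beta_B(U_k)-\beta_B(T)\big)\ge\dim U_k-\dim T\qquad\text{for all $k$ and all }U_k'\subset T\subset U_k.
\end{equation}
Then $\Dl\le\sum_Bn_B\dim P_B$.
\end{lemma}
The three lemmas are proved in the Appendix by standard arguments.

\subsection{Introductory Examples}\label{sec:ex}
\subsubsection{Example 1: Six Users, Three Signal Spaces}
The data is $(x_1,x_2,x_3)$, and for each $i\ne j$ there is a user who has $x_i$ and wants $x_j$. Each of the forms $x_1-x_2$, $x_2-x_3$, $x_3-x_1$ lies in one of the three signal spaces and serves both users with that space. The forms add up to zero, so two symbols deliver all three.

\subsubsection{Example 2: The Four-Line Instance}
Let $q>2$ and $\theta\in\F\setminus\{0,1\}$. The data is $a=(a_1,a_2)$ and $b=(b_1,b_2)$, so $d=4$.
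\[
\begin{array}{c|c|c|c|c}
&\text{User 1}&\text{User 2}&\text{User 3}&\text{User 4}\\\hline
\text{has}&a_1&b_1&a_1+b_1&a+\theta b\\
\text{wants}&a_2&b_2&a_2+b_2&b
\end{array}
\]
Take $L=2$, so that $a,b\in\F^2\times\F^2$. Let $u=(1,0\,|\,0,0)$, $v=(0,1\,|\,0,0)$, $w=(1,1\,|\,1,0)$, and let $\cC$ be spanned by the pairs $(0,u)$, $(v,0)$, $(w,-w)$. On $\cC$, each of $a$, $b$, $a+b$ ranges over the span of two of $u,v,w$, so it is determined by its first half. The map $a+\theta b$ is injective on $\cC$ because $u,v,w$ are independent. Thus $\cC$ is admissible and $\Dl\le4-3/2=5/2$.

\section{Results}
\subsection{Capacity for Any Number of Users}
\begin{definition}[Obstruction]
An obstruction in a partially ordered set consists of three pairwise incomparable elements and a fourth element that is below none of them.
\end{definition}
Order the distinct signal spaces by inclusion. There is no obstruction if there are at most three of them, or if they form two chains of any length.

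Assume that there is no obstruction. Let $\mathcal G$ be the set of all intersections of signal spaces, including the empty intersection $\F^d$. There is at most one triple $E_1,E_2,E_3$ of pairwise incomparable signal spaces (Lemma \ref{lem:poset}). If it exists, put $E_j^*=E_j\cap(E_{j'}+E_{j''})$, where $\{j,j',j''\}=\{1,2,3\}$. Let $\chi_k(T)=1$ if the triple exists and, for some $j$, $U_k=E_j$ and $E_j^*\not\subset T$. Let $\chi_k(T)=0$ in all other cases.

\begin{theorem}\label{thm:cap}
For any $K$ and $q$, if the signal spaces contain no obstruction, then $\Delta^*=\Dl$. The common value is the minimum of $2\lambda+\sum_{G\in\mathcal G}\lambda_G$ over $\lambda,\lambda_G\ge0$ subject to
\begin{equation}\label{eq:LP}
\chi_k(T)\,\lambda+\sum_{G\subset U_k,\ G\not\subset T}\lambda_G\ \ge\ \dim U_k-\dim T\qquad\text{for all $k$ and all }U_k'\subset T\subset U_k.
\end{equation}
\end{theorem}

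The proof is in Section \ref{sec:cap}. The variable $\lambda_G$ is the rate of random combinations drawn from $G$, and $\lambda$ is the rate of triples of forms as in Example 1. Both kinds of transmission appear in \cite{YJ3}. The new step is a converse that converts an arbitrary scheme into a feasible point of \eqref{eq:LP}. The point depends only on the scheme and the signal spaces, so it serves any number of users simultaneously.

For two users with incomparable signal spaces, let $m_k=\dim U_k-\dim U_k'$ and $\bar m_k=\dim U_k-\dim(U_k'+(U_1\cap U_2))$. The constraints reduce to $\lambda_{U_k}+\lambda_{U_1\cap U_2}\ge m_k$ and $\lambda_{U_k}\ge\bar m_k$. The minimum is $\max(m_1+\bar m_2,\,m_2+\bar m_1)$, which is the formula of \cite{SJ}.

\subsection{Linear Capacity for Four Users}
Suppose that every signal space is one of $E_1,\ldots,E_4$. This is no restriction if $K=4$. A \emph{system} $P=(P_0;P_1,\ldots,P_4)$ is a finite-dimensional space $P_0$ with four subspaces. It defines the block with space $P_0$ and maps
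\[
\cH_P=\{\varphi:P_0\to\F^d\text{ linear},\ \varphi(P_j)\subset E_j\text{ for }j=1,\ldots,4\}.
\]
A non-zero system is indecomposable if it is not a direct sum of two non-zero systems. The indecomposable systems are explicitly classified \cite{GP,DR}.

\begin{theorem}\label{thm:lin}
For any $K$ and $q$, if there are at most four distinct signal spaces, then
\[
\Dl=\min\sum_Pn_P\dim P_0\qquad\text{over }n_P\ge0\text{ satisfying \eqref{eq:block}},
\]
where $P$ ranges over the finitely many isomorphism classes of indecomposable systems with $\dim P_0\le8d^2$. In particular, $\Dl$ is rational and computable.
\end{theorem}
The proof is in Section \ref{sec:lin}.

\subsection{Non-linear Schemes Matter for Four Users}
Let $\mathbb K$ be a field and $\theta\in\mathbb K\setminus\{0,1\}$. For a finite set $G\subset\mathbb K^t\times\mathbb K^t$, let $N(G)$ be the largest number of values that one of the maps $a$, $b$, $a+b$ takes on $G$. The \emph{sum-difference exponent} is
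\[
\sigma(\mathbb K,\theta)=\sup\frac{\log|G|}{\log N(G)},
\]
taken over all $t$ and all $G$ with $|G|\ge2$ on which $a+\theta b$ is injective. Since $|G|\le N(G)^2$, it is at most $2$. Katz and Tao \cite{KT} proved that $\sigma(\mathbb K,-1)\le11/6$. The value of $\sigma(\mathbb Q,-1)$ is unknown (see \cite{Tao}). It is at least $1.77898$ \cite{Lemm}, and the recent preprint \cite{Far} lowers the upper bound to below $1.8265$.

\begin{theorem}\label{thm:gap}
Let $q>2$.
\begin{enumerate}
\item The four-line instance has $\Dl=5/2$ and
\[
\Delta^*=4-\sigma(\F_q,\theta)\le4-\frac{\log27}{\log(27/4)}<2.28.
\]
If $\theta\in\F_p$, then additive schemes also need cost $5/2$.
\item For $q=p$ and $\theta=-1$, the cost $\Delta^*$ tends to $4-\sigma(\mathbb Q,-1)$ as $p\to\infty$.
\item Every finite partially ordered set with an obstruction is the inclusion order of the signal spaces of an instance over $\F_q$ with $\Delta^*<\Dl$.
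\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:gap}. We note two consequences.
\begin{enumerate}
\item For $q>2$, linear schemes are optimal for all instances with a given inclusion order if and only if that order has no obstruction. In particular, they are optimal for all $K$-user instances if and only if $K\le3$.
\item If $\theta\notin\F_p$, then $G=\F_p\times\F_p$ gives $\Delta^*=2$, whereas $\theta=-1$ gives $\Delta^*\ge13/6$ for odd $q$. This parallels the dependence on the cross-ratio found in \cite{Sun}.
\end{enumerate}

\subsection{Five Users Are Undecidable}
\begin{theorem}\label{thm:und}
Fix any finite field. No algorithm decides, given a five-user instance, whether $\Delta^*$ equals the optimal cost for Users 1 and 2 alone. The same is true of $\Dl$.
\end{theorem}

The proof is in Section \ref{sec:und}. The two-user cost is an integer given by the formula of \cite{SJ}. Hence, for five users, neither $\Delta^*$ nor $\Dl$ is the value of a finite rational linear program that can be computed from the instance. Together with Theorem \ref{thm:lin}, this shows that comparing $\Dl$ with a given rational number is decidable if and only if $K\le4$.

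\section{Proof of Theorem \ref{thm:cap}: Capacity without Obstructions}\label{sec:cap}
\subsection{Achievability}
For $G\in\mathcal G$, take the block consisting of the space $\F$ and all linear maps $\F\to G$, with weight $\lambda_G$. Its function $\beta(T)$ is $1$ if $G\subset T$ and $0$ otherwise.

If the triple $E_1,E_2,E_3$ exists, let $v_1=(1,0)$, $v_2=(0,1)$, $v_3=(1,1)$. Take also the block consisting of $\F^2$ and all linear maps with $\varphi(v_j)\in E_j$ for $j=1,2,3$, with weight $\lambda$. As $\varphi$ varies, $\varphi(v_j)$ ranges over $E_j^*$. This block therefore has $\beta(U_k)-\beta(T)\ge\chi_k(T)$.

So \eqref{eq:LP} implies \eqref{eq:block}, and by Lemma \ref{lem:rand}, $\Dl$ is at most the value of the linear program.

\subsection{Structure of the Signal Spaces}
We write $E_{12}=E_1\cap E_2$, $E_{123}=E_1\cap E_2\cap E_3$, and so on.

\begin{lemma}\label{lem:poset}
Suppose that there is no obstruction. Then there is at most one triple of pairwise incomparable signal spaces. Let $E_1,E_2,E_3$ be this triple, suitably numbered, and let $E_1=E_2=E_3=\F^d$ if there is none. There are chains
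\[
0=C_0\subset C_1\subset\cdots\subset C_m=E_{12},\qquad 0=D_0\subset D_1\subset\cdots\subset D_n=E_{13},
\]
with $m,n\geq1$ and $C_a,D_b\in\mathcal G$ for $a,b\ge1$, which include every signal space outside the triple.
\end{lemma}

{\it Proof:} If there is no triple, Dilworth's theorem covers the signal spaces by two chains, and we append $\F^d$ to both. Suppose that there is a triple. Every signal space lies in one of its members, so it consists of the maximal signal spaces and is unique. Any other signal space lies in at least two of the $E_j$. Indeed, if it lay only in $E_1$, it would form a second triple with $E_2$ and $E_3$.

Suppose that for every $j$ some signal space outside the triple is not contained in $E_j$. It is then contained in $E_{j'}$ and $E_{j''}$, so the three spaces obtained in this way are pairwise incomparable. This contradicts uniqueness. Thus we may assume that $E_1$ contains all signal spaces outside the triple. After $E_1$ is removed no triple remains, and Dilworth's theorem gives two chains, whose top elements are $E_2$ and $E_3$. Replace these top elements by $E_{12}$ and $E_{13}$.\hfill\QED

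\subsection{Converse}
Fix a scheme and its function $i$ from Lemma \ref{lem:prof}. We construct a feasible point of \eqref{eq:LP} with objective value at most $i(\F^d)$.

Put $C_{m+1}=D_{n+1}=E_1$ and $G_{a,b}=C_a\cap D_b$. For $1\le a\le m+1$ and $1\le b\le n+1$, define
\[
\lambda_{a,b}=i(G_{a,b})-i(G_{a-1,b})-i(G_{a,b-1})+i(G_{a-1,b-1}).
\]
These numbers are non-negative by \eqref{eq:super} and monotonicity. By telescoping, $\sum_{a'\le a,\,b'\le b}\lambda_{a',b'}=i(G_{a,b})$. We claim that for every subspace $T$,
\begin{equation}\label{eq:stair}
\sum_{(a,b):\ G_{a,b}\subset T}\lambda_{a,b}\le i(T).
\end{equation}
Let $b_a\geq0$ be the largest $b$ with $G_{a,b}\subset T$. Row $a$ contributes $i(G_{a,b_a})-i(G_{a-1,b_a})$ to the sum. The intersection of $T\cap C_{a-1}$ and $G_{a,b_a}$ is $G_{a-1,b_a}$, and their sum lies in $T\cap C_a$. By \eqref{eq:super}, the contribution is at most $i(T\cap C_a)-i(T\cap C_{a-1})$. Summing over $a$ proves \eqref{eq:stair}.

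Next define $E_j^*$ as before, and let
\begin{align*}
\kappa_j&=i(E_{jj'})+i(E_{jj''})-i(E_{123}),&\lambda&=\min_j\big(i(E_j^*)-\kappa_j\big),\\
\mu_j&=i(E_j)-\kappa_j-\lambda,&\nu&=i(E_{23})-i(E_{123}).
\end{align*}
Since $E_{jj'}+E_{jj''}\subset E_j^*\subset E_j$, inequality \eqref{eq:super} gives $\lambda\ge0$ and $\mu_j\ge0$. If there is no triple, then $\lambda=\mu_j=\nu=0$. Place the weight $\lambda_{a,b}$ on $G_{a,b}$ for every $(a,b)\ne(m+1,n+1)$, and call these the grid weights. They add up to $\kappa_1$. Place $\nu$ on $E_{23}$ and $\mu_j$ on $E_j$. Let $\lambda_G$ be the total weight placed on $G$.

{\it Feasibility.} Fix $k$ and $U_k'\subset T\subsetneq U_k$. We select weights of total $i(U_k)$, each of which is either $\lambda$ or placed on a subspace of $U_k$. Call a selected weight \emph{lost} if it does not count on the left side of \eqref{eq:LP}. By \eqref{eq:dec}, it suffices to show that the lost weights total at most $i(T)$.

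If $U_k=C_a$ with $a\le m$, select the $\lambda_{a',b}$ with $a'\le a$, and apply \eqref{eq:stair}. The case $U_k=D_b$ with $b\le n$ is symmetric.

Otherwise the triple exists and $U_k=E_j$. Select $\mu_j$, $\lambda$, and the following weights, whose total is $\kappa_j$:
\begin{itemize}
\item for $j=1$, all grid weights;
\item for $j=2$, the weight $\nu$ and the grid weights with $a\le m$;
\item for $j=3$, the weight $\nu$ and the grid weights with $b\le n$.
\end{itemize}
The weight $\mu_j$ is not lost, since $T\ne E_j$. If $E_j^*\subset T$, the loss is at most $\kappa_j+\lambda\le i(E_j^*)\le i(T)$. If $E_j^*\not\subset T$, then $\lambda$ is not lost, and \eqref{eq:stair} settles $j=1$. For $j=2$, the lost grid weights total at most $i(T\cap E_{12})$, by \eqref{eq:stair} applied to $T\cap E_{12}$. If $\nu$ is lost as well, then $E_{23}\subset T$, and \eqref{eq:super} gives
\[
i(T\cap E_{12})+i(E_{23})\le i(T)+i(E_{123}),
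\]
which is the required bound. The case $j=3$ is symmetric.

{\it Objective value.} Let $j$ attain the minimum in the definition of $\lambda$. Substituting the definitions and then using \eqref{eq:super} twice,
\begin{align*}
\kappa_1+\nu+\mu_1+\mu_2+\mu_3+2\lambda&=i(E_j)+i(E_{j'})+i(E_{j''})-i(E_{j'j''})-i(E_j^*)\\
&\le i(E_j)+i(E_{j'}+E_{j''})-i(E_j^*)\ \le\ i(\F^d)\ \le\ H(S)/L.
\end{align*}
So the value of the program is at most $\Delta^*$. Since $\Delta^*\le\Dl$, the theorem follows.\hfill\QED

\section{Proof of Theorem \ref{thm:lin}: Four Signal Spaces}\label{sec:lin}
Lemma \ref{lem:rand} shows that $\Dl$ is at most the stated minimum. We prove the reverse inequality first with no bound on $\dim P_0$, and then remove the large systems.

\subsection{Every Linear Scheme Is a System}
Let $\mathcal S\subset(\F^d)^L$ be the span of the linear forms broadcast by a linear scheme. Then $H(S)=\dim\mathcal S$, and decodability means that $U_k^L\subset\mathcal S+(U_k')^L$. Let $P$ be the system with $P_0=\mathcal S$ and $P_j=\mathcal S\cap E_j^L$.

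Since $U_k$ is one of the $E_j$, we have $\beta_P(U_k)\ge\dim(\mathcal S\cap U_k^L)$. The $L$ coordinate projections belong to $\cH_P$, so $\beta_P(T)\le\dim(\mathcal S\cap T^L)$. For $U_k'\subset T\subset U_k$ we have $U_k^L=(\mathcal S\cap U_k^L)+T^L$, and therefore
\[
\beta_P(U_k)-\beta_P(T)\ge L(\dim U_k-\dim T).
\]
Both $\beta_P$ and $\dim P_0$ are additive under direct sums. Giving weight $1/L$ to each indecomposable summand of $P$ thus satisfies \eqref{eq:block}, with objective value $H(S)/L$.

\subsection{The Coefficients as Dimensions of Spaces of Morphisms}
A morphism of systems $P\to Y$ is a linear map $P_0\to Y_0$ that sends each $P_j$ into $Y_j$. Write $\hom(P,Y)$ for the dimension of the space $\Hom(P,Y)$ of morphisms. With $M=(\F^d;E_1,\ldots,E_4)$ we have $\cH_P=\Hom(P,M)$. Also $\dim P_0=\hom(P,(\F;\F,\F,\F,\F))$.

Given $T$, choose a basis $\ell_1,\ldots,\ell_t$ of the functionals on $\F^d$ that vanish on $T$. Let $M_T$ be the system on $Z=\{(u_1,\ldots,u_t)\in(\F^d)^t:\sum_r\ell_r(u_r)=0\}$ with subspaces $Z\cap E_j^t$. Consider the map
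\[
\cH_P^t\to P_0^*,\qquad(\varphi_1,\ldots,\varphi_t)\mapsto\textstyle\sum_r\ell_r\circ\varphi_r.
\]
Its kernel is $\Hom(P,M_T)$. Its image is the annihilator of the subspace whose dimension is $\beta_P(T)$. Hence
\[
\beta_P(T)=\dim P_0-t\hom(P,M)+\hom(P,M_T).
\]
Put $s=d^2$, so that $\dim Z\le s$. Let $\mathcal Y$ be the set of classes of indecomposable systems $Y$ with $\dim Y_0\le s$. We have shown that all coefficients of $n_P$ in the program, including the one in the objective, are fixed linear functions of the vector
\[
h(P)=\big(\hom(P,Y)\big)_{Y\in\mathcal Y}.
\]
The next lemma therefore completes the proof.

\begin{lemma}\label{lem:cone}
For every indecomposable system $P$, the vector $h(P)$ is a non-negative combination of vectors $h(P')$ with $P'$ indecomposable and $\dim P_0'\le8s$.
\end{lemma}

\subsection{Proof of Lemma \ref{lem:cone}}
Systems are representations of the Euclidean quiver $\widetilde D_4$ with all arrows pointing to the center. Every indecomposable representation with non-zero central space is a system. The dimension vector of $P$ is $x=(x_0;x_1,\ldots,x_4)$ with $x_j=\dim P_j$, and that of $Y$ is denoted by $y$. Put
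\[
\langle x,y\rangle=x_0y_0-\sum_{j=1}^4x_j(y_0-y_j),\qquad\delta=(2;1,1,1,1),\qquad\partial(y)=\langle\delta,y\rangle.
\]
Then $\langle x,x\rangle=\sum_{j=1}^4(x_j-x_0/2)^2$ and $\partial(\delta)=0$. We use the following classical facts, valid over any field \cite{DR}, \cite[Ch.~VIII]{ARS}.
\begin{itemize}
\item[(R1)] Every indecomposable has $\langle x,x\rangle\in\{0,1\}$. Every non-negative integer vector with $\langle x,x\rangle=1$ is the dimension vector of an indecomposable.
\item[(R2)] The indecomposables with $\partial=0$ are partitioned into \emph{tubes}. The direct sums of members of a tube form an abelian category, closed under kernels and images, in which every indecomposable has a unique composition series. This category has one or two simple objects, whose dimension vectors add up to $e\delta$ for an integer $e\ge1$, the degree of the tube. If there are two, then $e=1$, both have $x_0=1$, and they alternate in every composition series. Over $\F_q$ there are tubes of every degree.
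\item[(R3)] If indecomposables $P,Y$ are not in a common tube, then $\Hom(P,Y)$ or $\operatorname{Ext}^1(P,Y)$ vanishes, and consequently $\hom(P,Y)=\max(0,\langle x,y\rangle)$.
\end{itemize}

Let $\gamma=(\max(0,\partial(y)))_{Y\in\mathcal Y}$, and let $R$ be the simple object of a tube of degree $s+1$. This tube contains no member of $\mathcal Y$, so $h(R)=(s+1)\gamma$ by (R3). Moreover $\dim R_0=2s+2\le8s$. By induction on $x_0$, it suffices to show the following: if $x_0>8s$, then $h(P)=h(P')+e\gamma$, where $e>0$ and $P'$ is zero or a smaller indecomposable system.

We first observe that if $x'$ is an integer vector with $\langle x',x'\rangle\le1$ and $x_0'\ge6s$, then for all $Y\in\mathcal Y$ and $e\ge0$,
\begin{equation}\label{eq:sign}
\max(0,\langle x'+e\delta,y\rangle)=\max(0,\langle x',y\rangle)+e\max(0,\partial(y)).
\end{equation}
To see this, write $x'=z+t\delta$ with $t=\lfloor x_0'/2\rfloor\ge3s$. Either $z_0=0$ and $\sum_j|z_j|\le1$, or $z_0=1$ and all $z_j\in\{0,1\}$. As $0\le y_j\le y_0\le s$, both cases give $|\langle z,y\rangle|\le3s$. So $\langle x',y\rangle=\langle z,y\rangle+t\partial(y)$ never has the sign opposite to that of $\partial(y)$, and \eqref{eq:sign} follows.

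Now let $x_0>8s$. There are three cases.
\begin{enumerate}
\item {\it $P$ lies in no tube.} Then $\partial(x)\ne0$ and $\langle x,x\rangle=1$. By (R1) there is an indecomposable $P'$ with dimension vector $x-\delta$, and it too lies in no tube. Then (R3) and \eqref{eq:sign} give $h(P)=h(P')+\gamma$.
\item {\it The tube of $P$ contains no member of $\mathcal Y$.} Then the tube has only one simple object, so $x=e\delta$ for some $e>0$. By (R3), $h(P)=e\gamma$.
\item {\it The tube of $P$ contains a member of $\mathcal Y$.} Then its degree $e$ is at most $s$. Let $P'$ be the quotient of $P$ in the tube with dimension vector $x'=x-e\delta$, so that $x_0'>6s$. For $Y$ outside the tube, use (R3) and \eqref{eq:sign}. For $Y$ in the tube, $\partial(y)=0$. The image of any morphism $P\to Y$ is a quotient of $P$ in the tube with central dimension at most $s<x_0'$. The subobjects of $P$ in the tube form a chain, so the morphism factors through $P'$. Thus $\hom(P,Y)=\hom(P',Y)$, and $h(P)=h(P')+e\gamma$.
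\end{enumerate}
This proves Lemma \ref{lem:cone} and Theorem \ref{thm:lin}.\hfill\QED

\section{Proof of Theorem \ref{thm:gap}: The Four-Line Instance}\label{sec:gap}
If $\cC\subset\F^{2L}\times\F^{2L}$ is admissible, then each of $a$, $b$, $a+b$ is determined on $\cC$ by its first half. Hence
\begin{equation}\label{eq:four}
N(\cC)\le q^L,\qquad\text{and $a+\theta b$ is injective on $\cC$,}
\end{equation}
where the second statement is the requirement of User 4.

\subsection{Linear Schemes}
Let $\cC$ be an admissible subgroup that is closed under multiplication by $\theta$. This covers all subspaces, and all subgroups if $\theta\in\F_p$. By \eqref{eq:four}, the kernels in $\cC$ of the maps $a$, $b$, $a+b$ each have size at least $|\cC|q^{-L}$.

Their sum is direct. Indeed, suppose that elements $(0,u)$, $(v,0)$, $(w,-w)$ of $\cC$ add up to zero. Then $u=w$ and $v=-w$, so $\cC$ contains $(0,w)+\theta(-w,0)=(-\theta w,w)$. The map $a+\theta b$ vanishes at this point, which forces $w=0$.

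Therefore $(|\cC|q^{-L})^3\le|\cC|$, that is, $\log|\cC|\le3L/2$. By Lemma \ref{lem:adm} the cost is at least $5/2$, and Example 2 attains it.

\subsection{Arbitrary Schemes}
By \eqref{eq:four} and Lemma \ref{lem:adm}, $\Delta^*\ge4-\sigma(\F_q,\theta)$.

For the reverse inequality, take $G\subset\F^t\times\F^t$ as in the definition of $\sigma$, and put $N=N(G)$. Fix $\epsilon>0$ and let $L=\lceil(1+\epsilon)n\log N\rceil$. Choose independent uniform matrices $\Theta_1,\Theta_2\in\F^{L\times nt}$, and map each point $(a,b)\in G^n$ to the data
\[
(a_1,a_2,b_1,b_2)=(\Theta_1a,\Theta_2a,\Theta_1b,\Theta_2b).
\]
Call $z\in G^n$ bad if there is a point $z'\in G^n$ for which one of the following holds.
\begin{itemize}
\item For one of the maps $f\in\{a,b,a+b\}$, we have $f(z)\ne f(z')$ and $\Theta_1f(z)=\Theta_1f(z')$.
\item We have $z\ne z'$, and both $\Theta_1$ and $\Theta_2$ annihilate the difference of the values of $a+\theta b$ at $z$ and $z'$. This difference is non-zero by the choice of $G$.
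\end{itemize}
Each $f$ takes at most $N^n$ values on $G^n$, and $|G^n|\le N^{2n}$. So a given $z$ is bad with probability at most $3N^nq^{-L}+N^{2n}q^{-2L}$, which tends to $0$. For large $n$, some choice of matrices leaves at least half of the points not bad. These points have distinct images, and the images form an admissible set. Lemma \ref{lem:adm} gives
\[
4-\Delta^*\ge\frac{\log|G|}{(1+\epsilon)\log N}.
\]
Hence $\Delta^*=4-\sigma(\F_q,\theta)$.

For the numerical bound we use the three-point example that goes back to Ruzsa (see \cite{KT}). Let $G$ consist of the sequences of length $3t$ in which each of the pairs $(1,0)$, $(0,1)$, $(1,1)$ occurs $t$ times. On these pairs $a+\theta b$ takes the distinct values $1$, $\theta$, $1+\theta$, so it is injective on $G$. Each of $a$, $b$, $a+b$ takes one value on two of the pairs and a different value on the third. Thus $|G|=(3t)!/(t!)^3$ and $N(G)=\binom{3t}{t}$. Letting $t\to\infty$ gives $\sigma\ge\log27/\log(27/4)>1.72$. This proves part 1.

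\subsection{Large Characteristic}
Given a finite set $G$ over $\mathbb Q$, clear denominators and reduce modulo $p$. For large $p$ this preserves $|G|$, $N(G)$ and the injectivity of $a-b$. Hence $\liminf_p\sigma(\F_p,-1)\ge\sigma(\mathbb Q,-1)$.

Conversely, lift an admissible set $\cC$ over $\F_p$ to integer vectors with entries in $\{0,\ldots,p-1\}$. The map $a-b$ remains injective. Each value of $a+b$ modulo $p$ has at most $2^{2L}$ lifts, so the lifted set has $N\le(4p)^L$ by \eqref{eq:four}. Lemma \ref{lem:adm} now gives $4-\Delta^*\le(1+\log_p4)\,\sigma(\mathbb Q,-1)$. This proves part 2.

\subsection{Arbitrary Obstructions}
Let $\Pi$ be a finite partially ordered set in which $1,2,3$ are pairwise incomparable and $4$ is below none of them. Add to the four-line instance a new data symbol $y_\rho$ for every $\rho\in\Pi$. There is one user for each $\rho$. Its signal space is spanned by the $y_{\rho'}$ with $\rho'\le\rho$, together with the original signal spaces $U_k$ for those $k\in\{1,2,3,4\}$ with $k\le\rho$. These spaces are ordered exactly as $\Pi$.

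Users 1 to 4 keep their demands and side-information, and in addition know the $y$ symbols in their signal spaces. This is consistent with the stated signal spaces, because none of $1,2,3,4$ is strictly below $1$, $2$ or $3$, and $U_4=\F^4$. Every other user knows its whole signal space.

Any scheme for the four-line instance works for the new one. Conversely, fixing the $y$ symbols in an admissible set or subspace leaves an admissible set or coset for the four-line instance. By Lemma \ref{lem:adm}, neither $\Delta^*$ nor $\Dl$ changes. This proves part 3.\hfill\QED

\section{Proof of Theorem \ref{thm:und}: Undecidability}\label{sec:und}
The instances below have coefficients in $\F_p$. An admissible set over $\F_q$ of block length $L$ is an admissible set over $\F_p$ of block length $L\log_pq$. An admissible $\F_p$-subspace spans an admissible $\F_q$-subspace of the same dimension. So both costs over $\F_q$ lie between $\Delta^*$ and $\Dl$ over $\F_p$. We will show that the latter two meet the two-user cost for exactly the same instances. We may therefore assume that $q=p$.

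\subsection{Approximate Matrix Equations}
Let $\mathcal F$ be a finite list of non-commutative polynomials $f=\sum_{i,j=0}^rc_{ij}Y_iY_j$ over $\F$, where $r\ge1$ and $Y_0$ stands for the identity. Call $\mathcal F$ \emph{approximately solvable} if for every $\epsilon>0$ there are $L\ge1$ and $L\times L$ matrices $Y_1,\ldots,Y_r$ with $\rank f(Y)\le\epsilon L$ for all $f\in\mathcal F$.

\begin{lemma}\label{lem:word}
Approximate solvability is undecidable.
\end{lemma}
The idea of the proof is that of K\"uhne and Yashfe \cite{KY} for almost multilinear matroids.

{\it Proof:} Kharlampovich \cite{Kh} constructed a finitely presented solvable group $\Gamma$ with undecidable word problem. Introduce a variable $Y_g$ for each letter $g$, meaning a generator or its formal inverse. Impose $\rho(Y)=I$ for each relator $\rho$ and for each word $\rho=gg^{-1}$. Given a word $w$, add four more variables and the equation
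\begin{equation}\label{eq:w}
Z_1(w(Y)-I)Z_2+Z_3(w(Y)-I)Z_4=I.
\end{equation}
Naming partial products by new variables makes all equations quadratic. This does not affect approximate solvability, since $\rank(AB-A'B')\le\rank(A-A')+\rank(B-B')$.

Suppose that $w=1$ in $\Gamma$. Then $w$ reduces to the empty word by finitely many insertions and deletions of words $\rho$. Any solution up to rank $\epsilon L$ thus has $\rank(w(Y)-I)=O(\epsilon L)$. Then \eqref{eq:w} gives $L=O(\epsilon L)$, which fails for small $\epsilon$.

Suppose that $w\ne1$. Solvable groups are amenable, so there is a finite non-empty $\Phi\subset\Gamma$ with $|g\Phi\setminus\Phi|\le\epsilon|\Phi|$ for every letter $g$. Put $L=|\Phi|$. Let $Y_g$ send the basis vector indexed by $h\in\Phi$ to the one indexed by $gh$ if $gh\in\Phi$, and to zero otherwise. The equations $\rho(Y)=I$ hold up to rank $O(\epsilon L)$. The matrix $w(Y)$ represents a partial permutation without fixed points. Its fixed space has one dimension per cycle, so $\rank(w(Y)-I)\ge\lceil L/2\rceil$. As $I$ is a sum of two matrices of rank at most $\lceil L/2\rceil$, equation \eqref{eq:w} can be solved exactly.

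Thus the equations are approximately solvable if and only if $w\ne1$.\hfill\QED

\subsection{The Instance}
We encode $\mathcal F$ by invariant subspaces, in the spirit of \cite{Rei}. Let $\Omega_0=\F^{r+1}\oplus\F^{(r+1)\times(r+1)}$, with coordinates $(u_i;v_{ij})$ for $0\le i,j\le r$. Let $O_1,\ldots,O_s$ be the following linear maps of $\Omega_0$ to itself.
\begin{itemize}
\item[(I)] For each $0\le j\le r$, the map whose output has $u_i$-coordinate $v_{ij}$ for every $i$, and all $v$-coordinates zero.
\item[(II)] For each of the forms $g(v)=v_{0j}-v_{j0}$, $1\le j\le r$, and $g(v)=\sum c_{ij}v_{ij}$, $f\in\mathcal F$, the map whose output has $u_1$-coordinate $g(v)$ and all other coordinates zero.
\end{itemize}
Put $m=s+3$, $\Omega=\Omega_0^m$, $n=\dim\Omega$ and $c=2m$. Let $\pi:\Omega\to\F^c$ read the coordinates $u_0$ and $v_{00}$ in each of the $m$ components. Write $e_{ij}$ for the map that moves component $j$ to position $i$ and erases the others, and let $O_j$ act componentwise. Define
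\[
J=\sum_{i=1}^{m-1}e_{i+1,i},\qquad Q=e_{1m}+\sum_{j=1}^sO_je_{j+1,j+2},\qquad R_0=I,\quad R_1=I+J,\quad R_2=I+Q.
\]
Both $J$ and $Q$ are strictly block triangular, so each $R_i$ is invertible. We have $J^{m-1}=e_{m1}$, and the only non-zero block in the first row or last column of $Q$ is $e_{1m}$. Hence
\begin{equation}\label{eq:units}
e_{11}=QJ^{m-1},\qquad e_{i1}=J^{i-1}e_{11},\qquad e_{1i}=e_{11}QJ^{m-i},\qquad O_je_{11}=e_{1,j+1}Qe_{j+2,1}.
\end{equation}

The data is $(a,b)\in\Omega\times\Omega$. The five users want, in this order,
\begin{equation}\label{eq:five}
a,\qquad b,\qquad a+R_0b,\qquad a+R_1b,\qquad a+R_2b,
\end{equation}
and each user has the image under $\pi$ of the vector that it wants. The signal spaces of Users 1 and 2 are independent, so these two users alone have optimal cost $2(n-c)$. Consequently $\Dl\ge\Delta^*\ge2(n-c)$. By Lemma \ref{lem:word}, it remains to prove that
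\[
\mathcal F\text{ approximately solvable}\ \Longrightarrow\ \Dl=2(n-c),\qquad\Delta^*=2(n-c)\ \Longrightarrow\ \mathcal F\text{ approximately solvable}.
\]
At block length $L$, every coordinate takes values in $\F^L$, and all of the maps above act on each of the $L$ instances separately.

\subsection{From Approximate Solutions to Linear Schemes}
Suppose that $\rank f(Y)\le\epsilon L$ for all $f\in\mathcal F$. Let $\mathcal W_0\subset\Omega_0^L$ consist of the vectors with
\[
u_i=Y_i\alpha,\qquad v_{ij}=Y_iY_j\omega\qquad(\alpha,\omega\in\F^L),
\]
and put $\mathcal W=\mathcal W_0^m$. Then $\dim\mathcal W=cL$ and $\pi$ is injective on $\mathcal W$. The maps of type (I) preserve $\mathcal W_0$, and each map of type (II) has rank at most $\epsilon L$ on $\mathcal W_0$. So $J\mathcal W\subset\mathcal W$, and $\mathcal W'=\{b\in\mathcal W:Qb\in\mathcal W\}$ has codimension at most $s\epsilon L$ in $\mathcal W$.

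On $\mathcal W\times\mathcal W'$, all five vectors \eqref{eq:five} lie in $\mathcal W$ and are therefore determined by their images under $\pi$. This subspace is admissible, and Lemma \ref{lem:adm} gives $\Dl\le2(n-c)+s\epsilon$.

\subsection{From Arbitrary Schemes to Approximate Solutions}
We use three results of additive combinatorics.
\begin{itemize}
\item[(A1)] \cite[Cor.~6.20]{TV} Suppose that a bipartite graph on $\mathcal A\times\mathcal B$ has at least $|\mathcal A||\mathcal B|/\kappa$ edges, $\kappa\ge2$. Then there are $\mathcal A'\subset\mathcal A$ and $\mathcal B'\subset\mathcal B$, of relative sizes at least $\kappa^{-O(1)}$, such that every $a\in\mathcal A'$ and $b\in\mathcal B'$ are joined by at least $\kappa^{-O(1)}|\mathcal A||\mathcal B|$ paths of length three.
\item[(A2)] \cite[Chs.~2, 6]{TV} If $|\mathcal A+\mathcal B|\le\kappa|\mathcal B|$, then $|\mathcal A+\mathcal A|\le\kappa^2|\mathcal B|$. The Ruzsa distance $D(\mathcal A,\mathcal B)=\log\big(|\mathcal A-\mathcal B|/\sqrt{|\mathcal A||\mathcal B|}\big)$ is symmetric and satisfies the triangle inequality.
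\item[(A3)] \cite[Thm.~1.1]{GGMT} If $\mathcal A$ is a finite non-empty subset of an $\F_p$-vector space and $|\mathcal A+\mathcal A|\le\kappa|\mathcal A|$, then $\mathcal A$ is covered by $(2\kappa)^{O(p^3)}$ cosets of a subspace of size at most $|\mathcal A|$.
\end{itemize}

Assume that $\Delta^*=2(n-c)$, and fix $\epsilon>0$. Implied constants below depend only on $p$ and $\mathcal F$. By Lemma \ref{lem:adm} there is an admissible $\cC$ with
\[
|\cC|\ge N^2/\kappa,\qquad\text{where }N=p^{cL},\quad\kappa=p^{\epsilon L}.
\]
Replacing $\cC$ by a Cartesian power, we may assume that $\kappa\ge2$. The map $\pi$ is injective on the set of values that any one of the vectors \eqref{eq:five} takes on $\cC$. So each of these sets has at most $N$ elements.

{\it Step 1: small sumsets.} Let $\mathcal A$ and $\mathcal B$ be the sets of values of $a$ and $b$. Their sizes lie between $N/\kappa$ and $N$. Apply (A1) to the graph with edge set $\cC$. For a path $a,b',a',b$ and $R\in\{R_0,R_1,R_2\}$,
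\[
a+Rb=(a+Rb')-(a'+Rb')+(a'+Rb).
\]
Each bracket lies in a fixed set of size at most $N$. Given $a$ and $b$, the brackets determine the path, because $R$ is invertible. Every element of $\mathcal A'+R\mathcal B'$ thus accounts for at least $\kappa^{-O(1)}N^2$ of the at most $N^3$ triples of brackets. Hence
\begin{equation}\label{eq:sum}
|\mathcal A'+R_i\mathcal B'|\le\kappa^{O(1)}N\quad(i=0,1,2),\qquad|\mathcal A'|,|\mathcal B'|\ge\kappa^{-O(1)}N.
\end{equation}

{\it Step 2: a nearly invariant subspace.} By \eqref{eq:sum} with $i=0$, (A2) and (A3), the set $\mathcal A'$ is covered by $\kappa^{O(1)}$ cosets of a subspace $\mathcal W\subset\Omega^L$ with $\dim\mathcal W\le cL$. One coset contains at least $\kappa^{-O(1)}N$ points of $\mathcal A'$, and $\pi$ is injective on these points. So $\dim\pi(\mathcal W)\ge cL-O(\epsilon L)$. In the chain
\[
\mathcal W,\quad\mathcal A',\quad-R_i\mathcal B',\quad R_i\mathcal A',\quad R_i\mathcal W,
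\]
consecutive sets are at Ruzsa distance $O(\epsilon L)$. This follows from the covering, from \eqref{eq:sum}, and from the invariance of $D$ under $R_i$. The triangle inequality gives $\dim(\mathcal W+R_i\mathcal W)\le\dim\mathcal W+O(\epsilon L)$.

Say that a linear map \emph{nearly preserves} $\mathcal W$ if it sends a subspace of $\mathcal W$ of codimension $O(\epsilon L)$ into $\mathcal W$. This property is retained under a bounded number of linear combinations and products, and under adding or removing $O(\epsilon L)$ dimensions from $\mathcal W$. We may therefore adjust $\mathcal W$ so that $\pi$ maps it bijectively onto $(\F^c)^L$, while $J$ and $Q$ nearly preserve it. By \eqref{eq:units}, every $O_je_{11}$ then nearly preserves $\mathcal W$.

{\it Step 3: the matrices.} For $\alpha,\omega\in\F^L$, let $z(\alpha,\omega)$ be the unique element of $\mathcal W$ that has $(u_0,v_{00})=(\alpha,\omega)$ in the first component and $(u_0,v_{00})=(0,0)$ in all others. Define $Y_i\alpha$ to be the $u_i$-coordinate of the first component of $z(\alpha,0)$. Then $Y_0=I$.

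For all $\omega$ in a subspace of $\F^L$ of codimension $O(\epsilon L)$, every vector $O_je_{11}z(0,\omega)$ lies in $\mathcal W$. Fix such an $\omega$, and let $v_{ij}$ be the $v$-coordinates of the first component of $z(0,\omega)$.
\begin{itemize}
\item The image under the map of type (I) with index $j$ lies in $\mathcal W$ and has the same $\pi$-value as $z(v_{0j},0)$. So it equals $z(v_{0j},0)$, which gives $v_{ij}=Y_iv_{0j}$ for all $i,j$.
\item The image under a map of type (II) lies in $\mathcal W$ and has $\pi$-value zero. So it is zero, which gives $g(v)=0$.
\end{itemize}
It follows that $v_{0j}=v_{j0}=Y_jv_{00}=Y_j\omega$, then that $v_{ij}=Y_iY_j\omega$, and finally that $f(Y)\omega=0$ for every $f\in\mathcal F$. Thus $\rank f(Y)=O(\epsilon L)$. As $\epsilon$ was arbitrary, $\mathcal F$ is approximately solvable.\hfill\QED

\section{Conclusion}
The capacity theorems for two and three users extend to any number of users whose signal spaces contain no obstruction. With four users the linear problem still has an exact solution, but for $q>2$ non-linear schemes can do better. With five users both problems are undecidable.

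Three questions remain open. The first is the unrestricted four-user capacity. Theorem \ref{thm:gap} expresses it through sum-difference exponents for one family of instances, and we do not know whether it is computable in general. The second is whether linear schemes suffice for four users over $\F_2$, where a plane has no fourth line. The third is whether the five-user capacity can be approximated to any given accuracy by an algorithm, since Theorem \ref{thm:und} concerns only exact comparison.

\section*{Appendix: Proofs of Lemma \ref{lem:adm}, Lemma \ref{lem:prof} and Lemma \ref{lem:rand}}
{\it Proof of Lemma \ref{lem:adm}:} Conditioned on a value of $S$, the support of ${\bf X}$ is admissible. Hence $H(S)\ge I(S;{\bf X})\ge dL-\max\log|\cC|$.

Conversely, if $\cC$ is admissible, then so is every translate of $\cC^n$ at block length $nL$. Put $V=q^{dnL}$. With positive probability, $\lceil V\ln(2V)/|\cC|^n\rceil$ independent uniform translates cover all $V$ data values. Broadcast the index of a translate that contains the data. The cost tends to $d-\frac1L\log|\cC|$ as $n\to\infty$. This scheme has fixed length, so $\Delta^*$ also equals the worst-case cost studied in \cite{YJ3}.

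Finally, a linear or additive map is a scheme exactly when its kernel $\cC$ is admissible, and then $H(S)=dL-\log|\cC|$.\hfill\QED

\medskip
\noindent{\it Proof of Lemma \ref{lem:prof}:} Monotonicity and the statements about $i(0)$ and $i(\F^d)$ are immediate. We have $i(T)=\dim T-H({\bf X}_T\mid S)/L$. Each of ${\bf X}_T$ and ${\bf X}_{T'}$ determines ${\bf X}_{T\cap T'}$, and together they determine ${\bf X}_{T+T'}$. Submodularity of entropy gives
\[
H({\bf X}_T\mid S)+H({\bf X}_{T'}\mid S)\ge H({\bf X}_{T+T'}\mid S)+H({\bf X}_{T\cap T'}\mid S),
\]
and \eqref{eq:super} follows from the dimension formula. If $U_k'\subset T\subset U_k$, decodability gives $H({\bf X}_{U_k}\mid S)=H({\bf X}_T\mid S)$, which is \eqref{eq:dec}.\hfill\QED

\medskip
\noindent{\it Proof of Lemma \ref{lem:rand}:} Fix $\epsilon>0$, and use $\lceil(1+\epsilon)n_BL\rceil$ independent copies of each block $B$. For each copy, draw $\varphi_1,\ldots,\varphi_L$ independently and uniformly from $\cH_B$, and broadcast the linear functional
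\[
v\mapsto\sum_{l=1}^L{\bf x}(l)^T\varphi_l(v)
\]
on $P_B$. This takes $\dim P_B$ symbols.

User $k$ fails only if some data value produces the zero broadcast, and the functionals $z_1,\ldots,z_L$ that its columns induce on $U_k$ vanish on $U_k'$ without all being zero. Let $T$ be their common kernel, so that $U_k'\subset T\subsetneq U_k$. For a given $T$ there are at most $q^{L(\dim U_k-\dim T)}$ such tuples $(z_l)$.

Fix one tuple and one copy of $B$. Let $P'=\{v:\varphi(v)\in U_k\text{ for all }\varphi\in\cH_B\}$. On $P'$ the broadcast functional equals $\sum_lz_l\circ\varphi_l$. This is a linear function of $(\varphi_1,\ldots,\varphi_L)$, so it is uniform on a subspace of the dual of $P'$. The annihilator of that subspace is $\{v:\varphi(v)\in T\text{ for all }\varphi\in\cH_B\}$. The functional therefore vanishes on $P'$ with probability $q^{-(\beta_B(U_k)-\beta_B(T))}$.

By independence, \eqref{eq:block} and the union bound, some user fails with probability at most
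\[
\sum_k\ \sum_{U_k'\subset T\subsetneq U_k}q^{-\epsilon L(\dim U_k-\dim T)}.
\]
This is less than $1$ for large $L$. So there are zero-error linear schemes whose cost tends to at most $(1+\epsilon)\sum_Bn_B\dim P_B$.\hfill\QED

\end{document}
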